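# A short proof of Hardy's uncertainty principle for Schrödinger equations with potential on H-type groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Bertolin, Jaming and Pérez-Esteva proved a sharp Hardy uncertainty principle for Schrödinger equations with potential on H-type groups. Their proof rests, through a theorem of Cassano and Fanelli, on the infinite iteration of Escauriaza, Kenig, Ponce and Vega. We give a direct proof that assumes no uncertainty principle, Carleman estimate or convexity theorem. The iteration is replaced by a Gaussian integral that lowers a single real parameter by a fixed amount. The proof works on every step two Carnot group.

## 1. Introduction

### Statements

Let $J_1,\dots,J_m$ be linearly independent real skew-symmetric $d\times d$ matrices, and put $J_\mu=\sum_k\mu_kJ_k$. They define a step two Carnot group $G=\mathbb R^d_x\times\mathbb R^m_z$ with sub-Laplacian
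$$\mathcal L=\sum_{j=1}^dX_j^2,\qquad X_j=\partial_{x_j}+\frac12\sum_{k=1}^m(J_kx)_j\,\partial_{z_k}.$$
The group is of H-type when $J_\mu^2=-|\mu|^2I$ for all $\mu$.

Throughout, $a,b,T>0$, and the potential is measurable and satisfies
$$V=V_1(x)+V_2(x,t),\qquad V_1\text{ real and bounded},\qquad |V_2(x,t)|\le Ce^{-\gamma|x|^2}\ \text{ for some }\gamma>0. \tag{1}$$
The function $V_2$ may be complex. Equations are understood in the sense of distributions.

**Theorem 1.** *Let $u\in C([0,T],L^2(G))$ solve $i\partial_tu+\mathcal Lu+Vu=0$. Suppose that, for some $c,C>0$ and $g\in L^1(\mathbb R^m)$,*
$$|u(x,z,0)|\le Ce^{-c|z|-|x|^2/b^2},\qquad |u(x,z,T)|\le g(z)\,e^{-|x|^2/a^2}.$$
*If $ab<4T$, then $u\equiv0$.*

This contains the main theorem of Fernández-Bertolin, Jaming and Pérez-Esteva [FJP, Theorem 3.1]. There $G$ is of H-type, $u\in C^1([0,T],H^1(G))$, and
$$|V_2(x,t)|\le C\exp\big(-T^2|x|^2/(at+b(T-t))^2\big),$$
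which implies (1). The conclusion fails for $ab>4T$ [FJP, Remark 3.2].

All the difficulty lies in the following Euclidean statement, which we prove in full. For a real skew-symmetric $d\times d$ matrix $B$, put
$$D=-i\nabla+\tfrac12Bx,\qquad H=\sum_jD_j^2 .$$

**Theorem 2.** *Suppose $\|B\|T<\pi$, and let $-\omega^2$, with $\omega\ge0$, be an eigenvalue of $B^2$. Let $v\in C([0,T],L^2(\mathbb R^d))$ satisfy*
$$(\partial_t+iH)v=iVv,\qquad e^{|x|^2/b^2}v(0)\in L^2,\qquad e^{|x|^2/a^2}v(T)\in L^2. \tag{2}$$
*If $ab<4\sin(\omega T)/\omega$ (read as $4T$ when $\omega=0$), then $v\equiv0$.*

### Previous work

For $V=0$, uniqueness results of this kind are due to Ben Saïd, Thangavelu and Dogga [BTD] on H-type groups, and to Ludwig and Müller [LM] on step two groups. Without a potential one can use explicit kernels and Hardy's classical theorem.

With a potential, the known proof is the following chain.

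1. In [FJP], a Radon transform and a Fourier transform reduce the problem to the case $B^2=-\omega^2I$, $\omega T<\pi/2$ of Theorem 2. That case is due to Cassano and Fanelli [CF, Theorem 1.11].
2. In [CF], a rotation and a lens transform reduce it to $B=0$. That is the sharp theorem of Escauriaza, Kenig, Ponce and Vega [EKPV2].
3. The proof in [EKPV2] uses the Appell transform, the logarithmic convexity theorem of [EKPV1], weighted gradient estimates and an iteration. At each stage of the iteration one solves a boundary value problem to obtain a new weight, and shows that the weight again satisfies a nonlinear differential inequality. One then analyses the limit of the weights.

The surveys [FM, FV] also present the sharp constant through this iteration, and I know of no other proof for these potentials. The strict inequality in Theorem 2 is necessary, even for $B=0$ and a smooth, real, compactly supported $V$ [FS].

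### What is new

The main contribution is the argument of Section 4. It uses an explicit family of squared Gaussian widths
$$w_r(t)=r\,\ell(t)^2+k(t)^2/r,\qquad r>0 .$$
If $v$ decays at the rate $1/w_r$, then averaging a maximum principle over translates of the weight shows that it decays at the rate $1/w_{r-\delta}$. Here $\delta>0$ **does not depend on $r$**. After finitely many steps the width collapses at the zero of $k$, and so $v=0$.

No weights have to be constructed recursively, and there is no limit of weights. The Radon, lens and Appell transforms, logarithmic convexity and the weighted gradient estimates for $v$ are not needed. The extensions to all step two groups, to anisotropic $B$ and to arbitrary $\gamma>0$ come from the same proof.

Several ingredients are borrowed.

- The commutator method goes back to Agmon and Nirenberg.
- Its use with translated Gaussian weights, the averaging over translations, and parabolic regularisation come from [EKPV1, EKPV2].
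- For $\omega=0$, the widths $w_r$ appear in [EKPV2, Theorem 3] as the outcome of the iteration. One of them is then used in [CEKPV] for the free endpoint case.
- The reduction to small central frequencies follows [BTD, LM, FJP].

### Conventions

We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^d)$, and $\sup_t$ for the supremum over $[0,T]$. A function $f(x,t)$ is *rapidly decreasing* if $\sup_t\||x|^Nf(t)\|<\infty$ for every $N\ge0$.

We use the standard facts that $H$ and $\mathcal L$ are essentially self-adjoint on $C_c^\infty$, and that the form domain of $H$ is $\{f\in L^2:Df\in L^2\}$ [LS, S]. Consequently our solutions obey Duhamel's formula. By Gronwall's inequality, a solution that vanishes at one time vanishes identically.

## 2. A maximum principle

Let $e$ be a unit vector with $B^2e=-\omega^2e$. Our weights depend on $x$ only through the rotating coordinate
$$Y(x,t)=n(t)\cdot x,\qquad n(t)=e^{tB}e .$$
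Let $q(t)$ be a real solution of $q''+\omega^2q=0$, let $\rho>0$ be smooth on $[0,T]$, and put $Z=(Y-q)/\rho$. We use two kinds of weights:

- **linear:** $\phi=\lambda Z$ with $\lambda\in\mathbb R$, where $\rho''+\omega^2\rho=0$;
- **Gaussian:** $\phi=Z^2$, where $\rho''+\omega^2\rho=16/\rho^3$.

**Lemma 3.** *Let $\phi$ be a weight of either kind. Let $v\in C([0,T],L^2)$ solve $(\partial_t+iH)v=iWv+F$, where $|W(x,t)|\le M$. If $e^\phi v$ and $e^\phi F$ are rapidly decreasing, then*
$$\sup_t\|e^\phi v(t)\|^2\le C\Big(\|e^\phi v(0)\|^2+\|e^\phi v(T)\|^2+\int_0^T\|e^\phi F\|^2\,dt\Big).$$
*The constant depends only on $M$, $T$ and $\rho$. In particular it does not depend on $q$ or $\lambda$.*

*Proof.* **The commutator.** For a time-dependent operator $O$ on the Schwartz space, write $\dot O=\partial_tO+i[H,O]$. This operation obeys the Leibniz rule.

From $[D_j,x_k]=-i\delta_{jk}$ and $[D_j,D_k]=iB_{jk}$ we get $\dot x=2D$ and $\ddot x=2B\dot x$. Since $B$ is skew-symmetric and $|n|=1$,
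$$\ddot Y=B^2n\cdot x+2Bn\cdot\dot x+2n\cdot B\dot x=-\omega^2Y,\qquad i[\dot Y,Y]=2 .$$
Hence the symmetric operator $P=\rho^2\dot Z=\rho(\dot Y-q')-\rho'(Y-q)$ satisfies
$$\dot P=-\rho\,(\rho''+\omega^2\rho)\,Z,\qquad i[P,Z]=2. \tag{3}$$

Put $L=M^2\max\rho^2$ and $\Phi=\phi+\int_0^tLs\,\rho(s)^{-2}\,ds$. The added term is bounded in terms of $M,T,\rho$, so it suffices to prove the estimate with $\Phi$ in place of $\phi$. Since $e^\Phi De^{-\Phi}=D+i\nabla\phi$, we have
$$e^\Phi(\partial_t+iH)e^{-\Phi}=\partial_t-A-S,\qquad A=-iH+i|\nabla\phi|^2,\qquad S=\dot\Phi .$$
Here $A$ is skew-symmetric and $S$ is symmetric. We claim that $K=\rho^2S$ satisfies
$$\partial_tK+[K,A]=\dot K+i\big[K,|\nabla\phi|^2\big]\ge L. \tag{4}$$

For a linear weight, $K=\lambda P+Lt$ and $\dot P=0$, while $|\nabla\phi|^2$ does not depend on $x$. So (4) holds with equality.

For a Gaussian weight, $K=PZ+ZP+Lt$ and $|\nabla\phi|^2=4Z^2/\rho^2$. By (3),
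$$\dot K=\frac{2P^2-32Z^2}{\rho^2}+L,\qquad i\big[K,|\nabla\phi|^2\big]=\frac{32Z^2}{\rho^2}.$$
The sum is $2P^2/\rho^2+L\ge L$, which proves (4).

**The estimate for regular functions.** Let $f$ be Lipschitz in $t$ with values in the Schwartz space. Put
$$R=(\partial_t-A-S-iW)f,\qquad E=\int_0^T\|R\|^2dt,\qquad h=\|f\|^2,\qquad Q=\langle Kf,f\rangle .$$
By (4) and completion of the square,
$$\begin{aligned}
Q'&=\langle(\partial_tK+[K,A])f,f\rangle+2\rho^2\operatorname{Re}\langle Sf,\,Sf+iWf+R\rangle\\
&\ge Lh-\tfrac12\rho^2\|iWf+R\|^2\ \ge\ -\rho^2\|R\|^2 .
\end{aligned}$$
Also $h'=2Q/\rho^2+2\operatorname{Re}\langle iWf+R,f\rangle$, so
$$|h'-2Q/\rho^2|\le(2M+1)h+\|R\|^2 .$$

Fix $t$. If $Q(t)\le0$, then $Q\le CE$ on $[0,t]$, and therefore $h'\le C(h+E)+\|R\|^2$ there. If $Q(t)\ge0$, then $Q\ge-CE$ on $[t,T]$, and therefore $-h'\le C(h+E)+\|R\|^2$ there. Gronwall's inequality, forward from $0$ or backward from $T$, gives
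$$h(t)\le C\big(h(0)+h(T)+E\big). \tag{5}$$

**Mollification.** Now let $f=e^\Phi v$ and $f_\varepsilon=\eta_\varepsilon*f$, where $\eta_\varepsilon=\varepsilon^{-d}\eta(\cdot/\varepsilon)$ is a compactly supported mollifier in $x$. By rapid decrease and the equation, $f_\varepsilon$ is Lipschitz in $t$ with values in the Schwartz space. Its remainder is
$$R_\varepsilon=\eta_\varepsilon*(e^\Phi F)+[\eta_\varepsilon*,\,A+S+iW]f .$$
The operator $A+S+iW$ is a sum of three kinds of terms.

- Terms whose coefficients do not depend on $x$ commute with convolution.
- Multiplication by a function of size $O(1+|x|^2)$ contributes a commutator that tends to $0$, because mollifiers converge in polynomially weighted $L^2$ spaces.
- The remaining terms are bounded functions of $t$ times $x_j\partial_k$. Here $[\eta_\varepsilon*,x_j\partial_k]f=-(\partial_k(x_j\eta))_\varepsilon*f$, which tends to $0$ because $\partial_k(x_j\eta)$ has integral zero.

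Thus $R_\varepsilon\to e^\Phi F$ in $L^2(\mathbb R^d\times[0,T])$. Apply (5) to $f_\varepsilon$ and let $\varepsilon\to0$. ∎

## 3. Some Gaussian decay

Lemma 3 requires decay at intermediate times. To get started, any Gaussian rate will do.

**Lemma 4.** *If $\|B\|T<\pi$ and $v\in C([0,T],L^2)$ satisfies (2), then $\sup_t\|e^{\beta|x|^2}v(t)\|<\infty$ for some $\beta>0$.*

*Proof.* Let $H_1=H-V_1$ and $M=\|V_1\|_\infty$. For $\operatorname{Re}\zeta>0$ and $\xi\in\mathbb R^d$ we have
$$\|e^{\xi\cdot x}e^{-\zeta H_1}f\|\le e^{\Lambda}\|e^{\xi\cdot x}f\|,\qquad \Lambda=\frac{|\zeta|^2|\xi|^2}{\operatorname{Re}\zeta}+M\operatorname{Re}\zeta. \tag{6}$$
This is the Davies–Gaffney argument (see [D]), which we recall. Put $f_s=e^{-s\zeta H_1}f$ and $\psi=\min(\xi\cdot x,N)$. The function $e^{2\psi}$ is bounded and Lipschitz, so it preserves the form domain. For $s>0$,
$$\begin{aligned}
\tfrac12\tfrac d{ds}\|e^\psi f_s\|^2&=-\operatorname{Re}\big(\zeta\langle H_1f_s,e^{2\psi}f_s\rangle\big)\\
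&\le-\operatorname{Re}\zeta\,\|e^\psi Df_s\|^2+2|\zeta||\xi|\,\|e^\psi Df_s\|\,\|e^\psi f_s\|+M\operatorname{Re}\zeta\,\|e^\psi f_s\|^2\\
&\le\Lambda\|e^\psi f_s\|^2 .
\end{aligned}$$
Integrating over $0\le s\le1$ and letting $N\to\infty$ gives (6).

Put $F=iV_2v$. By (1) and (2), each of the functions $f=v(0)$, $v(T)$, $F(t)$ satisfies
$$\|e^{\xi\cdot x}f\|\le Ce^{C|\xi|^2}\qquad(\xi\in\mathbb R^d), \tag{7}$$
uniformly in $t$.

For $0<\varepsilon\le1$ let $v_\varepsilon=e^{-\varepsilon H_1}v$ and $F_\varepsilon=e^{-\varepsilon H_1}F$. By (6), the functions $v_\varepsilon(0)$, $v_\varepsilon(T)$ and $F_\varepsilon(t)$ also satisfy (7), with a constant independent of $\varepsilon$. Duhamel's formula gives
$$v_\varepsilon(t)=e^{-(\varepsilon+it)H_1}v(0)+\int_0^te^{-(\varepsilon+i(t-s))H_1}F(s)\,ds .$$
Hence $(\partial_t+iH)v_\varepsilon=iV_1v_\varepsilon+F_\varepsilon$. By (6), this formula also shows that $\sup_t\|e^{\xi\cdot x}v_\varepsilon(t)\|<\infty$ for every $\xi$.

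Lemma 3 therefore applies to $v_\varepsilon$ with the linear weight $\lambda Y/\rho$, where $\rho(t)=\cos(\omega(t-T/2))>0$. Letting $\varepsilon\to0$ and using Fatou's lemma, we obtain
$$\sup_t\|e^{\lambda Y/\rho}v(t)\|^2\le C_0e^{C_0\lambda^2}\qquad(\lambda\in\mathbb R).$$
Multiply by $e^{-(C_0+1)\lambda^2}$ and integrate in $\lambda$. This gives $\sup_t\|e^{\beta'Y^2}v(t)\|<\infty$ for some $\beta'>0$.

Finally, let $e$ run through an orthonormal eigenbasis of $B^2$. The corresponding coordinates satisfy $\sum_jY_j^2=|x|^2$, so $e^{\beta|x|^2}\le\sum_je^{d\beta Y_j^2}$. The lemma follows. ∎

## 4. Proof of Theorem 2

**The widths.** Let $\sigma(t)=\sin(\omega t)/\omega$, with $\sigma(t)=t$ if $\omega=0$. By hypothesis,
$$\frac{4\sigma(T)}{ab}=1+3\delta\qquad\text{for some }\delta>0 .$$
Consider the two solutions of $y''+\omega^2y=0$ given by
$$\ell(t)=\frac{a\sigma(t)+b\sigma(T-t)}{\sigma(T)},\qquad k(t)=\frac{2\big(a\sigma(t)-b\sigma(T-t)\big)}{ab}.$$
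Then $\ell>0$ on $[0,T]$, with $\ell(0)=b$ and $\ell(T)=a$. The function $k$ vanishes at some $t_0\in(0,T)$. The Wronskian is $\ell k'-\ell'k=4$.

For $r>0$ put
$$w_r=r\ell^2+k^2/r .$$
Then $\rho=\sqrt{w_r}$ is the length of the plane curve $y=(r^{1/2}\ell,\,r^{-1/2}k)$. Differentiating $\rho^2=|y|^2$ twice and using Lagrange's identity gives Pinney's formula [P]:
$$\rho\,(\rho''+\omega^2\rho)=|y'|^2-\rho'^2=\frac{\det(y,y')^2}{\rho^2}=\frac{16}{\rho^2}.$$
So for every $\lambda\in\mathbb R$,
$$\phi_\lambda=(Y-\lambda\ell)^2/w_r$$
is a Gaussian weight in the sense of Section 2.

At $t=0$ and $t=T$ we have $w_r\ge2\ell|k|=(1+3\delta)\ell^2$, whatever the value of $r$. The Cauchy–Schwarz inequality then gives
$$\phi_\lambda\le\frac{|x|^2}{\ell^2}+\frac{\lambda^2}{3\delta}\qquad\text{at }t=0\text{ and }t=T. \tag{8}$$

**The descent.** Call $r>0$ *good* if
$$\sup_t\|e^{pY^2/w_r}v(t)\|<\infty\quad\text{for some }p>1 .$$
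By Lemma 4, every large $r$ is good. The theorem therefore follows from finitely many applications of the following claim.

**Claim.** *Let $r$ be good. If $r>2\delta$, then $r-\delta$ is good. If $r\le2\delta$, then $v\equiv0$.*

*Proof.* Choose $1<p_1<p$. Then $\phi_\lambda\le p_1Y^2/w_r+C_\lambda$, and Young's inequality gives
$$|x|^Ne^{p_1Y^2/w_r}\le e^{pY^2/w_r}+|x|^{Np/(p-p_1)}.$$
Together with Lemma 4, this shows that $e^{\phi_\lambda}v$ is rapidly decreasing. By Lemma 3 with $W=V$ and $F=0$, and by (8) and (2),
$$\int e^{2\phi_\lambda}|v(x,t)|^2\,dx\le Ce^{2\lambda^2/(3\delta)},$$
where $C$ does not depend on $\lambda$ or $t$. Multiply by $e^{-\lambda^2/\delta}$ and integrate in $\lambda$:
$$\sup_t\int I(x,t)\,|v(x,t)|^2dx<\infty,\qquad I=\int_{\mathbb R}\exp\Big(\frac{2(Y-\lambda\ell)^2}{w_r}-\frac{\lambda^2}{\delta}\Big)d\lambda. \tag{9}$$

Put
$$\tilde w=w_r-2\delta\ell^2=(r-2\delta)\ell^2+k^2/r .$$
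The coefficient of $\lambda^2$ in the exponent of $I$ is $-\tilde w/(\delta w_r)$. So $I=+\infty$ when $\tilde w\le0$. When $\tilde w>0$, completing the square gives
$$I=\sqrt{\pi\delta w_r/\tilde w}\;e^{2Y^2/\tilde w}\ \ge\ \sqrt{\pi\delta}\;e^{2Y^2/\tilde w}.$$

If $r>2\delta$, then $0<\tilde w<w_{r-\delta}$ on $[0,T]$. By (9), $r-\delta$ is good, with $p=\min_t(w_{r-\delta}/\tilde w)>1$.

If $r\le2\delta$, then $\tilde w(t_0)\le0$, so $I(x,t_0)=+\infty$ for every $x$. By (9), $v(t_0)=0$, and hence $v\equiv0$. ∎

## 5. Proof of Theorem 1

Let $u^\mu(x,t)=\int u(x,z,t)e^{-i\mu\cdot z}dz$ be the Fourier–Plancherel transform in $z$. It turns $-iX_j$ into $D_j$ with $B=J_\mu$. Hence it turns $e^{it\mathcal L}$ into $e^{-itH}$ on each fibre.

For almost every $\mu$, the formula
$$v^\mu(t)=e^{-itH}u^\mu(0)+i\int_0^te^{-i(t-s)H}V(s)u^\mu(s)\,ds$$
defines an element of $C([0,T],L^2(\mathbb R^d))$. By Duhamel's formula for $u$ and Fubini's theorem, for almost every $\mu$ we have $v^\mu(t)=u^\mu(t)$ at $t=0$, at $t=T$ and at almost every other $t$. Thus $(\partial_t+iH)v^\mu=iVv^\mu$, and
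$$|v^\mu(x,0)|\le C'e^{-|x|^2/b^2},\qquad |v^\mu(x,T)|\le\|g\|_{L^1}\,e^{-|x|^2/a^2}.$$

Choose $a'>a$ and $b'>b$ with $a'b'<4T$. As $\mu\to0$ we have $\|J_\mu\|\to0$ and $\sin(\omega T)/\omega\to T$. So Theorem 2, applied with $a'$ and $b'$, gives $u^\mu(\cdot,0)=0$ for almost every $\mu$ in a ball about the origin.

For almost every $x$, the function $\mu\mapsto u^\mu(x,0)$ is real analytic on $\mathbb R^m$, because $|u(x,z,0)|\le Ce^{-c|z|}$. It therefore vanishes identically. Hence $u(0)=0$, and $u\equiv0$. ∎

### The heat kernel formulation

Let $p_s$ be the heat kernel of $\mathcal L$. The following contains [FJP, Theorem 1.3 and Corollary 3.5].

**Corollary 5.** *Let $u\in C([0,T],L^2(G))$ solve $i\partial_tu+\mathcal Lu+Vu=0$. If $|u(0)|\le Cp_{s_0}$ and $|u(T)|\le Cp_{s_1}$, where $s_0,s_1>0$ and $s_0s_1<T^2$, then $u\equiv0$.*

*Proof.* Let $d_G$ be the Carnot–Carathéodory distance to the origin. The standard Gaussian upper bound on nilpotent groups [VSC, Chapter IV] states that, for $0<\varepsilon<1$,
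$$p_s\le C_{s,\varepsilon}\exp\big(-(1-\varepsilon)d_G^2/(4s)\big).$$
Integrating along horizontal curves gives $|x|\le d_G$ and $|z|\le Cd_G^2$. Hence $d_G^2\ge(1-\varepsilon)|x|^2+\varepsilon|z|/C$. For small $\varepsilon$, Theorem 1 applies with $b=2\sqrt{s_0}/(1-\varepsilon)$ and $a=2\sqrt{s_1}/(1-\varepsilon)$. ∎

**Remark.** The other theorem stated in the introduction of [FJP], Theorem 1.2, provides a nonzero $f\ge0$, not a multiple of $p_{s_0}$, with $e^{s\mathcal L}f\le p_{s_0+s}$. Since the heat kernel is positive, $f=p_{s_0}\mathbf 1_{\{|z|<1\}}$ is such a function.
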